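\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb C}
\def\R{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{An Ince theorem for the Hill equation\\ coupled with a nonlinear oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a single instability tongue of a Hill equation driven by a
conservative oscillator can collapse to a curve. If the periodic orbits of the
oscillator can be continued, through real or complex energies, to a saddle loop,
we prove that the collapse of one tongue forces the collapse of all but finitely
many. As a consequence, for a polynomial potential with distinct critical values
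and an arbitrary non-constant entire coupling, every tongue is open unless the
equation is a Lam\'e equation with integer index. This extends Ince's theorem on
the impossibility of coexistence for the Mathieu equation. For an oscillator with
a real loop we also show that one tongue of high order determines the whole
stability diagram, and determines the coupling up to finitely many choices.
\end{abstract}

\noindent{\em Keywords}: Hill equation, instability tongues, coexistence,
Lam\'e equation, monodromy, inverse spectral problem

\noindent{\em Mathematics Subject Classification}: Primary: 34B30;
Secondary: 34M35, 34A55, 37C75

\section{Introduction}

The subject of this paper is the Hill equation
\begin{equation}\label{hill}
z''+\bigl(\beta+g(u(t,q))\bigr)z=0,
\end{equation}
whose coefficient is generated by the oscillator
\begin{equation}\label{osc}
u''+4u+f(u)=0,\qquad u(0)=q,\quad u'(0)=0 .
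\end{equation}
The functions $f$, $g$ are real analytic near the origin, with $f(u)=O(u^2)$ and
$g(0)=0$. We write $V(u)=2u^2+\int_0^u f$ for the potential, $E=V(q)$ for the
energy and $T$ for the period.

For small $q$, the $N$-th instability interval of \eqref{hill} has endpoints
$\beta_N^+(q)$ and $\beta_N^-(q)$, with an even and an odd eigenfunction
respectively. Both are analytic in $q$ and equal $N^2$ at $q=0$. The region
between the two curves is the $N$-th \emph{tongue}. We call it \emph{collapsed}
if $L_N=\beta_N^+-\beta_N^-$ vanishes identically, and \emph{open} otherwise.
We call the pair $(f,g)$ \emph{symmetric} if $f$ is odd and $g$ is even. In that
case $g(u)$ has period $T/2$ and the odd tongues collapse for a trivial reason.
By a \emph{proper} tongue we mean a tongue of even order if the pair is
symmetric, and any tongue otherwise. We study two questions.
\begin{itemize}
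\item[(I)] Which proper tongues are open?
\item[(II)] How much does one tongue tell about the others, and about $g$?
\end{itemize}

Question (I) is the coexistence problem \cite[ch.~VII]{MW}. Ince \cite{In22}
proved that every tongue of the Mathieu equation is open. He later showed
\cite{In40} that the Lam\'e equation with integer index $n$ has exactly $n$ open
instability intervals of finite length. Complete answers are known for Ince's
equation \cite{MW,Vol}, where the Fourier coefficients of the solutions satisfy a
three-term recurrence. No such recurrence is available for a general pair $(f,g)$.

Marchionna and Panizzi \cite{MP} proved for \eqref{hill}--\eqref{osc} that
$L_N(q)=C_Nq^N+O(q^{N+1})$. They also exhibited three polynomial families of
Lam\'e type with finitely many open tongues. Their expansion does not decide (I),
since the coefficients $C_N$ may vanish and, for given $f$, any finite number of
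them can be made zero by a suitable $g\not\equiv0$. Our first theorem shows that,
for a large class of systems, their three families are the only ones in which
even one proper tongue collapses.

We say that the well has a \emph{real loop} if $f$ and $g$ are analytic on a
compact interval $J$ with endpoints $b$, $c$ and with $0$ in its interior, where
$V(b)=V(c)$, $V''(c)<0$, and $V'$ vanishes on $J$ only at $0$ and $c$.

\begin{theorem}\label{poly}
Let $f\not\equiv0$ be a polynomial and let $g\not\equiv0$ be an entire function.
Assume one of the following:
\begin{itemize}
\item[(a)] $V$ takes different values at different complex critical points;
\item[(b)] the pair is symmetric, and two complex critical points of $V$ have the
same value only if they are equal or opposite;
\item[(c)] the well has a real loop.
\end{itemize}
Then every proper tongue is open, unless for some $\alpha\ne0$ and some integer
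$n\ge1$
\begin{equation}\label{list}
\begin{aligned}
&f=\alpha u^2, && g=\tfrac{n(n+1)}{12}f', \quad\text{or}\\
&f=\alpha u^3, && g=\tfrac{n(n+1)}{6}f', \quad\text{or}\\
&f=\alpha u^2+\tfrac{\alpha^2}{18}u^3, && g=\tfrac{n(n+1)}{6}f'.
\end{aligned}
\end{equation}
In these cases exactly the first $n$ proper tongues are open.
\end{theorem}

There is no restriction on the degree of $f$ or on the growth of $g$, and (a),
(b) are algebraic conditions on $f$ alone. The last sentence of the theorem is
Ince's result, see \cite[Section 5]{MP}. The rest follows from a dichotomy for
analytic systems. Its assumption (H), stated in Section \ref{saddle}, says that
the periodic orbits can be continued in the complex domain to a saddle loop. It
holds in particular when the well has a real loop.

\begin{theorem}\label{dich}
Assume {\rm (H)}. If one proper tongue is collapsed, then all but finitely many
tongues are collapsed.
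\end{theorem}

Without (H) the statement is false (Section \ref{examples}). Concerning question
(II), the first theorem of inverse spectral theory \cite{Bo} requires two
infinite sequences of eigenvalues. Here two eigenvalues, known for all small $q$,
do almost as well.

\begin{theorem}\label{inverse}
Fix $f$, and assume that the well has a real loop. To every $g$ analytic on $J$
there corresponds an integer $N_0(g)$ with the following property. Let
$N\ge N_0(g),N_0(\tilde g)$, and suppose that $g$ and $\tilde g$ have the same
curves $\beta_N^+$ and $\beta_N^-$ for small $q$. Then the two Hill equations have
the same discriminant for all $\beta$ and all energies below that of the loop, and
hence the same tongues. Moreover, at most $2^{N-1}$ couplings with $N_0\le N$
share a given pair of curves $\beta_N^\pm$.
\end{theorem}

Several ideas in the proofs have precedents. Theorem \ref{dich} is a
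non-commutative analogue of Ilyashenko's argument \cite{Il}, in which the
vanishing of an Abelian integral spreads from one cycle to the others by
monodromy. The additional difficulty is that a collapsed tongue is an unknown
transcendental curve, which might escape to $\beta=\infty$ when $E$ is continued.
We control it by potential theory, using a classical property of analytic sets
that goes back to Hartogs (see \cite{Ra}). The passage from two commuting
monodromy matrices to a finite-gap potential is the idea of Gesztesy and Weikard
\cite{GW1}. The connection between stability near a saddle loop and scattering
theory appears in \cite{CPR,GR}, and the Hamiltonians whose normal variational
equation is of Lam\'e type were studied in \cite{MS}. To our knowledge, the
rigidity of a single tongue has not been observed before.

System \eqref{hill}--\eqref{osc} governs the linear stability of a single-mode
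motion of two coupled oscillators. It describes the torsional stability of
flexural oscillations in models of suspension bridges \cite{Gaz,MP2} and the
stability of nonlinear modes of beams \cite{GG}. A collapsed tongue is a
parametric resonance that is absent at every small amplitude. Theorem \ref{poly}
says that, in its range, this happens only in the known exactly solvable cases.

Section \ref{saddle} describes the Hill equation at complex energies near a
saddle. Theorems \ref{dich}, \ref{poly} and \ref{inverse} are proved in Sections
\ref{proofdich}, \ref{proofpoly} and \ref{proofinverse}. Section \ref{examples}
contains applications, counterexamples, and the case that we leave open. The
facts on finite-gap potentials that we use are stated in Appendix \ref{kdv}.

\section{The Hill equation near a saddle}\label{saddle}

\subsection{Complex energies}

Let $\mathcal U\subset\C$ be a domain containing the origin on which $V$ and $g$
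are holomorphic. For $Y=(z,z')^{\mathsf T}$, equation \eqref{hill} becomes a
linear system on the complex energy curve:
\begin{equation}\label{sys}
dY=\begin{pmatrix}0&1\\-\beta-g(u)&0\end{pmatrix}Y\,dt,\qquad
dt=\frac{du}{y},\qquad y^2=2(E-V(u)).
\end{equation}
A \emph{reversal point} of energy $E$ is a simple root of $V=E$. If the pair is
symmetric and $E\neq0$, we count the origin as a reversal point too. The function
$g(u(t))$ is even about every instant at which $u$ is at a reversal point.

A \emph{contour} of energy $E$ is a path in $\mathcal U$ joining two reversal
points, with $V\ne E$ except at its ends, together with a branch of $y$. Let
$H(E,\beta)\in SL(2,\C)$ be the transport matrix of \eqref{sys} along it. This
matrix is entire in $\beta$. It continues analytically in $E$ along any
continuous deformation through contours.

For small $E>0$ the \emph{basic contour} is the real segment between the two
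turning points, or between $0$ and $q$ if the pair is symmetric. Put
$S={\rm diag}(1,-1)$. The monodromy matrix over the period $T$ (over $T/2$ for a
symmetric pair) is $SH^{-1}SH$. Hence a proper instability interval is empty
exactly when, at its endpoint,
\begin{equation}\label{coex}
SH=\varepsilon HS,\qquad \varepsilon\in\{1,-1\}.
\end{equation}

We can now state our assumption.
\begin{itemize}
\item[(H)] There are a point $c\in\mathcal U$ with $V'(c)=0\ne V''(c)$, and a
solution $u_*$ of $u''+V'(u)=0$ of energy $E_c=V(c)$, defined on a ray
$t\in e^{i\vartheta}[0,\infty)$ and with values in $\mathcal U$, such that
$u_*(0)$ is a reversal point, $u_*'(t)\ne0$ for $t\neq0$, and $u_*(t)\to c$
exponentially. Moreover, the basic contour can be deformed into contours, with
energies arbitrarily close to $E_c$, that follow $u_*$ into a small disc about
$c$ and end in that disc.
\end{itemize}
For a real loop this holds with $\vartheta=0$: it suffices to raise the energy.
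The same is true for a symmetric pair whose well is bounded by two nondegenerate
maxima of $V$, provided $f$ and $g$ are analytic up to these points.

\subsection{Local coordinates}

Let $\mu^2=-V''(c)$, with the sign of $\mu$ chosen so that
$u_*'\sim-\mu(u_*-c)$. Then $\re(\mu e^{i\vartheta})>0$. Introduce a holomorphic
coordinate $\xi$ near $c$ by
$$V=E_c-\tfrac12\xi^2,\qquad u=c+\xi/\mu+O(\xi^2).$$
Fix $t_0$ far out on the ray and put $\eta=\xi(u_*(t_0))$. We take $t_0$ so large
that $|\mu\,du/d\xi-1|<1/10$ for $|\xi|\le3|\eta|$. For $s$ in a half-plane
$\Pi=\{\re s>s_*\}$, with $s_*$ large, set
\begin{equation}\label{coord}
\rho=2\eta e^{-s},\quad E=E_c-\tfrac12\rho^2,\quad
\xi=\rho\cosh w,\quad y=\rho\sinh w,\quad dt=\frac{du}{d\xi}\,dw .
\end{equation}
The reversal point near $c$ is $w=0$. If the pair is symmetric and the contour
ends at $c=0$, we use instead $E=\frac12\rho^2$, $\xi=-\rho\sinh w$,
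$y=-\rho\cosh w$; nothing below changes. On the strip $|\re w|\le\re s$ we have
\begin{equation}\label{xi}
|\xi|\le2|\eta|\,e^{|\re w|-\re s}.
\end{equation}

In the variable $w$, system \eqref{sys} has even, $2\pi i$-periodic coefficients
that depend holomorphically on $\rho$. Its fundamental matrix $\Phi(w)$, with
$\Phi(0)=I$, therefore satisfies
\begin{equation}\label{phi}
\Phi(-w)=S\Phi(w)S,\qquad \Phi(w+2\pi i)=\Phi(w)\Phi(2\pi i).
\end{equation}
We take $w=-s$ as base point. It depends holomorphically on $\rho$, and for
$\rho=0$ it is the point $u_*(t_0)$. Define two transport matrices:
\begin{itemize}
\item $P$, from the initial reversal point to the base point, along $u_*$;
\item $D=\Phi(-s)\Phi(2\pi i)\Phi(-s)^{-1}$, along the loop $w=-s+i\theta$,
$0\le\theta\le2\pi$.
\end{itemize}
Both are holomorphic in $(\rho,\beta)$, \emph{including at $\rho=0$}, and entire in
$\beta$. Indeed, on the loop we have
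$\xi=\eta e^{-i\theta}\pm\rho^2e^{i\theta}/(4\eta)$.

Put $k^2=\beta+g(c)$. For $\rho=0$, the matrix $D$ is the monodromy around the
regular singular point $\xi=0$. If also $k=0$, the residue of the system at this
point is a nonzero nilpotent matrix. Thus
\begin{equation}\label{jordan}
D \text{ is unipotent and different from } I \text{ at } \rho=0,\ k=0 .
\end{equation}

By (H), the matrix $H$ of the basic contour continues analytically to
$\Omega\times\C$, where $\Omega$ is a connected Riemann surface containing $\Pi$,
and $H=\Phi(-s)^{-1}P$ over $\Pi$. In terms of the involutions
$$R_0=PSP^{-1},\qquad R_1=\Phi(-s)S\Phi(-s)^{-1},$$
condition \eqref{coex} reads $R_1=\varepsilon R_0$. From \eqref{phi} we obtain
\begin{equation}\label{rel}
SR_1=\Phi(s)\Phi(-s)^{-1},\qquad R_1DR_1=D^{-1},\qquad
R_1(s-2\pi i)=D^2R_1(s).
\end{equation}

\subsection{A growth estimate}

For $k\ne0$ we use the norm $\|Y\|_k^2=|kz|^2+|z'|^2$, for which $S$ is an
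isometry. If $|k|\ge k_0>0$, Gronwall's inequality bounds the transport along a
path of bounded length in $t$, on which $g$ is bounded, by $e^{C|k|}$, with $C$
depending on $k_0$. The next lemma gives a lower bound.

\begin{lemma}\label{cone}
Suppose that along a path of length $\ell>0$ in the time variable
$$\im(k\,dt)\le-\delta|k\,dt|,\qquad |g(u)-g(c)|\le\tfrac12\delta|k|^2,$$
with $\delta>0$. Then the transport matrix has norm at least
$e^{\delta|k|\ell/2}$, and it has no eigenvalue of modulus one.
\end{lemma}

\begin{proof}
Let $p_\pm=z'\pm ikz$ and $h=g(u)-g(c)$. Then $dp_\pm=(\pm ikp_\pm-hz)\,dt$ and
$z=(p_+-p_-)/(2ik)$. Hence $\mathcal J=|p_+|^2-|p_-|^2$ satisfies
$$d\mathcal J\ge\Bigl(-2\im(k\,dt)-\frac{2|h|}{|k|}|dt|\Bigr)
\bigl(|p_+|^2+|p_-|^2\bigr)\ge\delta|k|\bigl(|p_+|^2+|p_-|^2\bigr)|dt| .$$
The solution starting with $p_-=0$ gives the bound on the norm. Since
$\mathcal J$ increases strictly along every nonzero solution, no such solution is
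multiplied by a number of modulus one.
\end{proof}

\begin{lemma}\label{sector}
For every $k_0>0$ there is $s_0$ such that, if $R_1=\varepsilon R_0$ at a point
with $\re s\ge s_0$ and $|k|\ge k_0$, then
$$\re\,(ks/\mu)^2\ge\tfrac12|ks/\mu|^2 .$$
\end{lemma}

\begin{proof}
By \eqref{xi} there is $\ell_0>0$ such that $|g(u)-g(c)|\le k_0^2/8$ on the
segment from $w=-s+\ell_0$ to $w=s-\ell_0$. Let $\Lambda$ be the transport along
this segment. By \eqref{rel}, $\Lambda$ is the product of $\varepsilon SR_0$ and
two transports along segments of length $\ell_0$. Hence
$\|\Lambda\|_k\le e^{C|k|}$, where $C$ does not depend on $s$.

If the assertion fails, then $|\im(ks/\mu)|>\frac12|ks/\mu|$. For large $\re s$
and a suitable choice of the sign of $k$, Lemma \ref{cone} then applies to the
segment with $\delta=1/4$ and $\ell\ge|s/\mu|$. This gives
$\|\Lambda\|_k\ge e^{|ks/\mu|/8}$, which is impossible for large $|s|$.
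\end{proof}

\section{Proof of Theorem \ref{dich}}\label{proofdich}

Suppose that a proper tongue is collapsed. The closed analytic subset of
$\Omega\times\C$ defined by \eqref{coex} then contains a piece of the graph of
$\beta_N^+$. Let $Z$ be the irreducible component containing it. This is a closed
analytic curve, and its projection to $\Omega$ is not constant. We show first
that $Z$ accumulates at $\rho=k=0$, next that two monodromy matrices commute, and
finally that the coefficient of \eqref{hill} is a finite-gap potential.

\subsection{A collapsed tongue reaches the saddle}

\begin{lemma}\label{super}
Let $U\subset\Omega$ be a domain, and let $h$ be a pluriharmonic function near the
part of $Z$ over $U$. Assume that $h\to+\infty$ as $\beta\to\infty$ on $Z$,
locally uniformly in $U$. Then
$$\psi(x)=\min\{h(x,\beta):(x,\beta)\in Z\},\qquad \min\emptyset=+\infty,$$
is either superharmonic on $U$ or identically $+\infty$.
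\end{lemma}

\begin{proof}
The function $\psi$ is lower semicontinuous, because $Z$ is closed and the
sublevel sets of $h$ are locally bounded. Suppose that $\psi(x_0)$ is finite and
is attained at $(x_0,\beta_0)$. Near this point $Z$ is a finite branched cover of
a disc about $x_0$, with only one point over $x_0$. The mean of $h$ over the
sheets is harmonic in $x$, is at least $\psi$, and equals $\psi$ at $x_0$. This
gives the mean value inequality.
\end{proof}

\begin{proposition}\label{reach}
There is a sequence of points of $Z$ over $\Pi$ with $\re s\to\infty$ and $k\to0$.
\end{proposition}

\begin{proof}
Choose $\beta_0$ such that $\beta\not\equiv\beta_0$ on $Z$. Apply Lemma
\ref{super} to $h=\log|\beta-\beta_0|$, on the complement in $\Omega$ of the
closed discrete set $\{x:(x,\beta_0)\in Z\}$. The function $\psi$ is finite
somewhere, hence almost everywhere. So the projection of $Z$ is dense in $\Omega$.

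If the proposition fails, there are $k_0>0$ and $s_1$ such that $|k|\ge k_0$ on
the part of $Z$ over $\re s\ge s_1$. Increase $s_1$ so that Lemma \ref{sector}
applies. Then $h=\re(k^2s^2/\mu^2)$ satisfies the assumptions of Lemma
\ref{super} on the half-plane $\re s>s_1$, and
$$\psi(s)\ge\tfrac12k_0^2\,|s/\mu|^2 .$$
For every $m>0$, the function $\psi(s)-m(\re s-s_1)$ has a nonnegative lower limit
at the boundary of the half-plane and at infinity. By the minimum principle it is
nonnegative. Letting $m\to\infty$ gives $\psi\equiv+\infty$, which contradicts the
density of the projection.
\end{proof}

\subsection{Commuting monodromies}

\begin{proposition}\label{commute}
The matrices $D$ and $M=R_0R_1$ commute for all $s\in\Pi$ and $\beta\in\C$.
\end{proposition}

\begin{proof}
The function $F(\rho,\beta)=\tr(R_0D)$ is holomorphic at $\rho=0$. By \eqref{rel},
$R_1D$ is an involution with determinant $-1$, so its trace is zero. Hence $F$
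vanishes on the part of $Z$ over $\Pi$.

Suppose that $F\not\equiv0$. By the theorems of Weierstrass and Puiseux, the zeros
of $F$ near $(0,-g(c))$ with $\rho\ne0$ lie on finitely many graphs
$$\beta=\chi(e^{-s/p}),$$
where $p\ge1$ is an integer, $\chi$ is holomorphic near $0$, and $\chi(0)=-g(c)$.
By Proposition \ref{reach}, one of these graphs contains an open piece of $Z$. By
the identity theorem, $R_1=\varepsilon R_0$ holds on the whole graph, over a
half-plane. On the graph, $R_0$ and $D$ are invariant under $s\mapsto s-2\pi ip$.
The last relation in \eqref{rel} then gives $D^{2p}=I$ there. Letting
$\re s\to\infty$, we contradict \eqref{jordan}.

Thus $F\equiv0$. The matrix $R_0D$ has trace $0$ and determinant $-1$, so
$R_0DR_0=D^{-1}$. Together with $R_1DR_1=D^{-1}$, this proves the assertion.
\end{proof}

\subsection{Conclusion of the proof}

Let $s$ be real and large. The matrix
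$$M=P\,(SP^{-1}S)\,(SR_1)$$
is the transport along a path made of three pieces: the real segment $[-s,s]$ in
$w$, and two straight segments in $t$ whose direction is close to
$e^{i\vartheta}$. Along this path
$\re(\mu\,dt)\ge\delta_0|\mu\,dt|$, with $\delta_0>0$ independent of $s$. By Lemma
\ref{cone}, $M$ has no eigenvalue of modulus one when $|k|$ is large and $k/\mu$
lies in a fixed small angle about the imaginary axis. For such $k$ the eigenvalues
of $M$ are distinct, so $D$ is diagonalizable by Proposition \ref{commute}.

The matrix $D$ is conjugate to $\Phi(2\pi i)$, the transport along
$w\in[0,2\pi i]$. On this segment $dt=(1+O(\rho))\,dw/\mu$. For large $k$ outside
the angle, Lemma \ref{cone} shows that $D$ itself has distinct eigenvalues. So $D$
is diagonalizable for all large $|\beta|$. The remaining exceptions are zeros of
the nonzero entire function $(\tr D)^2-4$ in a bounded set, and are therefore
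finite in number.

Let $\omega=2\pi i/\mu+O(\rho)$ be the increment of $t$ along $[0,2\pi i]$. The
solution $u$ passing through $w=0$ at time $0$ is regular and $\omega$-periodic on
the line $\omega\R$, and $D$ is conjugate to the monodromy matrix of \eqref{hill}
on this line. By fact (F2) of Appendix \ref{kdv}, $Q=g(u)$ solves a stationary KdV
equation. That is, the densities $K_0[Q],\dots,K_{n+1}[Q]$ are linearly dependent
for some $n$. The same $n$ serves for infinitely many energies.

Every monomial of $K_j$ contains an even total number of derivatives. Using
$u'^2=2(E-V)$ and $u''=-V'$, we can write $K_j[Q]$ as a polynomial in $E$ whose
coefficients are holomorphic functions of $u\in\mathcal U$. The Wronskian of
$K_0,\dots,K_{n+1}$ with respect to $u$ is then a polynomial in $E$. It vanishes
identically in $u$ for infinitely many $E$, hence for all $E$. By (F1), equation
\eqref{hill} has at most $n$ open finite instability intervals for each small real
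$q$. Finitely many nonzero analytic functions $L_N$ are simultaneously nonzero
for small $q\ne0$, so at most $n$ tongues are open. \qed

\section{Proof of Theorem \ref{poly}}\label{proofpoly}

In view of Theorem \ref{dich}, we have to verify (H) in cases (a) and (b), and
then identify the pairs with finitely many open tongues.

\subsection{Verification of (H)}

We shall take $c=0$. The origin is a centre in real time, but it is a saddle in
every other direction of complex time.

\begin{lemma}\label{ray}
In cases {\rm (a)} and {\rm (b)} there is a solution $u_*$ of energy $0$ that
starts at a simple root of $V$ and tends exponentially to $0$ along a ray of
complex times. It traces a simple arc, in the $u$-plane in case {\rm (a)} and in
the plane of $x=u^2$ in case {\rm (b)}, which meets no other root of $V$.
\end{lemma}

\begin{proof}
In case (b) write $V(u)=W(x)$. At energy $0$ we have $dt^2=-du^2/(2V)$ in case
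(a), and $dt^2=-dx^2/(8xW)$ in case (b). In both cases this quadratic differential
has a double pole at the origin. By assumption its other poles in $\C$ are simple,
and there is at least one of them since $f\not\equiv0$. At infinity it has at most
a simple pole.

The integrals of $dt$ along paths joining simple poles or the point at infinity
form a countable set. So we can choose a non-real direction $e^{i\vartheta}$ in
which no trajectory joins two such points, equal or not. By the structure theory
of trajectories \cite[\S\S10--11]{St}, the trajectory issuing from a simple pole
either tends to the double pole or is recurrent. In the latter case its closure
would be a region of finite area bounded by trajectories joining finite critical
points. The sphere has infinite area, so this boundary would be nonempty, contrary
to the choice of $\vartheta$. Hence the trajectory tends to the origin, and it
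does so exponentially because $\mu=\pm2i$. Trajectories have no
self-intersections.
\end{proof}

For small $E$, the arc of Lemma \ref{ray} gives a simple arc joining two reversal
points, one of them near the origin or equal to it. The next lemma shows that this
arc is a deformation of the basic contour, and so completes the verification. We
use standard facts on braid groups from \cite{FM,Se}.

\begin{lemma}\label{braid}
Fix a small $E_0>0$. In case {\rm (a)}, every simple arc joining two roots of
$V=E_0$, and avoiding the others, is obtained up to isotopy from the basic contour
by moving $E$ along a loop of regular values. In case {\rm (b)}, the same holds in
the $x$-plane for simple arcs joining $0$ to a root of $W=E_0$.
\end{lemma}

\begin{proof}
Consider case (a). The loops of regular values give a subgroup $G$ of the braid
group of the roots. Join $E_0$ to the critical values by paths that meet only at
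$E_0$, using the real segment for the value $0$. At a critical point of local
degree $p$, the $p$ lifts of the corresponding path form a star whose tips are
roots. The union of the stars is a planar tree containing all the roots, and one
star is the basic contour $e$. Since the critical values are distinct, the loop
around each of them rotates a single star by $2\pi/p$. In particular, $G$ contains
the half twist along $e$.

Suppose that $G$ contains all braids supported near a connected union
$\mathcal T$ of stars. Let $\Sigma$ be a star attached to $\mathcal T$ at a root
$v$, let $\varrho\in G$ be its rotation, and let $e'\subset\mathcal T$ be an arc
from a neighbouring root $v'$ to $v$. The arcs
$e',\varrho e',\dots,\varrho^{p-1}e'$ join $v'$ to the tips of $\Sigma$ and can be
drawn with disjoint interiors. Their half twists are conjugates of that along
$e'$, so they belong to $G$. The half twists along the edges of a planar tree
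generate the braid group of its vertices. Hence $G$ contains all braids supported
near $\mathcal T\cup\Sigma$. By induction $G$ is the full braid group, which acts
transitively on simple arcs.

In case (b), the critical values of $W$ are distinct and nonzero. We form the
stars for $W$ and add the marked point $x=0$, joined to their tree by the basic
contour $e$. The loop around $E=0$ gives the full twist along $e$, which is the
braid that pushes the marked point around the other end of $e$. Repeat the
induction with arcs $e'$ that start at the marked point and run close to
$\mathcal T$, and with full twists in place of half twists. The loops along
$e',\dots,\varrho^{p-1}e'$ generate the fundamental group of a neighbourhood of
$e'\cup\Sigma$ punctured at the tips of $\Sigma$. It follows that $G$ contains the
pushes of the marked point along all loops in the complement of the roots. These
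act transitively on the simple arcs from the marked point to a given root, because
every such arc can be retracted towards the root by pushing its first endpoint
along it. Finally, $G$ permutes the roots transitively.
\end{proof}

\subsection{The exceptional pairs}

\begin{lemma}\label{poles}
Let $f$ be a polynomial of degree $d\ge2$ and let $g\not\equiv0$ be entire. If
only finitely many tongues are open, then $(f,g)$ is one of the pairs
\eqref{list}.
\end{lemma}

\begin{proof}
By (F1) and (F3), for small $E>0$ the function $Q=g(u(t))$ is meromorphic in $\C$,
with poles of the form \eqref{laurent}. On the energy curve, $u=\infty$ is reached
in finite complex time. Near this point the time is
$$\tau(u,E)=\int_\infty^u\frac{du}{y}\sim C\,u^{-(d-1)/2}.$$
Since $g(u)=O(\tau^{-2})$, the function $g$ is a polynomial. It is not constant,
so $\tau=0$ is a double pole of $Q$ and $\deg g=d-1$.

The coefficients of the Puiseux series of $u$ in $\tau$ are polynomials in $E$.
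Differentiating $g(u)=Q(\tau(u,E),E)$ with respect to $E$ at fixed $u$, we find
that $\tau_E=-Q_E/Q_\tau$ is meromorphic in $\tau$. So is its derivative
$d\tau_E/d\tau=-y^{-2}$. Since $y^{-2}\sim C\tau^{2+4/(d-1)}$, it follows that
$d\in\{2,3,5\}$.

If $d=2$ and $f=\alpha u^2$, then $u\sim-6/(\alpha\tau^2)$ and $g$ is linear. The
leading term of \eqref{laurent} gives the first pair in \eqref{list}.

If $d=3$, a translation $x=u-u_0$ brings \eqref{osc} to the form
\begin{equation}\label{cubic}
x''+ax^3+px+r=0 .
\end{equation}
Near a pole,
$$x=A\tau^{-1}+B\tau+\tfrac r4\tau^2+\dots,\qquad A^2=-2/a .$$
Write $g=\gamma x^2+\gamma'x+{\rm const}$, with $\gamma\ne0$. The absence of the
term $\tau^{-1}$ in \eqref{laurent} gives $\gamma'=0$. The absence of the term
$\tau$ gives $r=0$, and the leading term gives $\gamma=n(n+1)a/2$. Therefore
$g=\frac{n(n+1)}6f'$. For $f=\alpha_2u^2+\alpha_3u^3$ we have
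$u_0=-\alpha_2/(3\alpha_3)$, and the condition $r=V'(u_0)=0$ means that
$\alpha_2=0$ or $\alpha_2^2=18\alpha_3$. These are the other two pairs in
\eqref{list}.

If $d=5$, then $\tau$ has a double zero at $u=\infty$. Let $\iota$ be the
nontrivial local involution of $u$ that preserves $\tau$. It preserves $y^2$ and
$d\tau^2=du^2/y^2$, so $\iota'^2=1$ and $\iota(u)=2u_0-u$ for some $u_0$. Hence
$V$ and $g$ are polynomials in $x=(u-u_0)^2$, of degrees $3$ and $2$, and
$x'^2=8x(E-V)$. After a translation of $x$ that does not depend on $E$, this gives
\eqref{cubic} with $r=r_0-4E$. The computation above requires $r=0$ for all small
$E$, which is impossible.
\end{proof}

Theorem \ref{poly} follows from Theorem \ref{dich} and Lemmas
\ref{ray}--\ref{poles}. \qed

\subsection{The order of tangency}

We obtain a lower bound to complement the estimate $L_N=O(q^N)$ of \cite{MP}.

\begin{corollary}
Under the assumptions of Theorem \ref{poly}, let $(f,g)$ be none of the pairs
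\eqref{list}. Then for every proper tongue
$$L_N(q)=Cq^r+O(q^{r+1}),\qquad C\ne0,\quad N\le r<\infty .$$
If $f$ and $g$ are polynomials of degree at most $d$, then $r$ is bounded by a
number depending only on $N$ and $d$. For all small $q$ outside a countable set,
all proper instability intervals are open.
\end{corollary}

\begin{proof}
Only the bound on $r$ needs comment. By the recursion in
\cite[Sections 2--3]{MP}, the Taylor coefficients of $L_N$ are polynomials in the
coefficients of $f$ and $g$. By Hilbert's basis theorem, finitely many of them
generate the same ideal as all of them.
\end{proof}

\section{Proof of Theorem \ref{inverse}}\label{proofinverse}

For a real loop we may take $\mu>0$, with $\eta$ and $s$ real. The contour starts
at the turning point near $b$, and we take $q$ on that side; the other choice only
exchanges the labels $\pm$ for odd $N$. The curves $\beta_N^\pm$ are simple
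eigenvalues of Sturm--Liouville problems on $[0,T/2]$, so they extend analytically
to $0<E<E_c$. The entry $H_{21}$ or $H_{11}$ vanishes on $\beta_N^+$, and $H_{12}$
or $H_{22}$ vanishes on $\beta_N^-$, according as $N$ is even or odd.

\begin{lemma}\label{threshold}
There is $N_0(g)$ such that, for each $N\ge N_0(g)$ and all large $s$,
$$C^{-1}s^{-2}\le\beta_N^\pm+g(c)\le Cs^{-2},$$
where $C$ depends on $N$.
\end{lemma}

\begin{proof}
By \eqref{coord} and \eqref{xi}, $T/2=s/\mu+O(1)$ and
$|g(u(t))-g(c)|\le Ce^{-\mu t}$ on $[0,T/2]$. If $k^2\le\mu^2/(10s^2)$, the
coefficient of \eqref{hill} is at most $1/(4t^2)$ on $[t_1,T/2]$, for a fixed
$t_1$. By Sturm's comparison theorem, the number of zeros of a solution on
$[0,T/2]$ is then bounded independently of $s$. If instead $k^2s^2$ is large in
terms of $N$, every solution has more than $N$ zeros on $[T/4,T/2]$. The
eigenfunctions of $\beta_N^\pm$ have $N$ zeros per period, and both bounds follow.
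\end{proof}

Near $\rho=k=0$ we can write $\Phi(2\pi i)=e^{2\pi iB}$, where $B$ is the
principal logarithm divided by $2\pi i$ and is holomorphic in $(\rho,k^2)$. By
\eqref{phi}, $SBS=-B$, so
$$B=\begin{pmatrix}0&\kappa\\-\nu^2/\kappa&0\end{pmatrix},\qquad
\kappa=\frac1\mu+O(\rho),\qquad \nu^2=\frac{k^2}{\mu^2}+O(\rho).$$
The matrix $G=\Phi(-s)e^{sB}$ is $2\pi i$-periodic in $s$, hence single-valued in
$\rho$. Outside a bounded part of the path from $0$ to $-s$, the coefficient
matrix of the system is close to a fixed nilpotent matrix, and so is $B$. In a
norm in which this nilpotent matrix is small, Gronwall's inequality gives
$G=O(|\rho|^{-1/2})$. Thus $G$ is holomorphic at $\rho=0$, and
$$H=e^{sB}G^{-1}P .$$

Let $(p_1,p_2)^{\mathsf T}$ be the $j$-th column of $G^{-1}P$. Computing $e^{sB}$,
we find
\begin{equation}\label{tan}
\frac\nu\kappa\,\frac{H_{1j}}{H_{2j}}=\tan(\nu s+\varphi_j),\qquad
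\tan\varphi_j=\frac{\nu p_1}{\kappa p_2}.
\end{equation}
Now put $\rho=k^2\zeta$ and use $(k,\zeta)$ as coordinates near $(0,0)$. Then
$\nu=k(\mu^{-1}+O(\zeta))$ is holomorphic and odd in $k$, while $\kappa$, $p_1$,
$p_2$ are even in $k$. If $p_2\ne0$ at the origin, then $\tan\varphi_j$ is
holomorphic and odd in $k$. Otherwise $p_2=O(k^2)$ and $p_1\neq0$, so
$\cot\varphi_j$ is holomorphic and odd in $k$. In both cases
$$\varphi_j=\varphi_j^0+\nu A_j(k,\zeta),\qquad \varphi_j^0\in\{0,\pi/2\},$$
with $A_j$ holomorphic and even in $k$.

Let $N\ge N_0(g)$. Take the curve $\beta_N^+$ if $j=1$ and the curve $\beta_N^-$
if $j=2$. By Lemma \ref{threshold}, $k\asymp1/s$ on this curve. Hence
$\zeta\ne0$, and $\zeta$ tends to zero faster than every power of $k$. Since
\eqref{tan} is $0$ or $\infty$ on the curve, we have there
\begin{equation}\label{quant}
s=\frac{\pi m_j}{2\nu}-A_j ,
\end{equation}
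where $m_j$ is a nonzero integer, constant for large $s$.

Suppose that $\tilde g$ has the same two curves and that $N\geq N_0(\tilde g)$.
Lemma \ref{threshold} gives $\tilde g(c)=g(c)$, so the coordinates $s,k,\zeta$ are
common to the two systems. By \eqref{quant}, the holomorphic germ
$$k\Bigl(\frac{\pi m_j}{2\nu}-A_j-\frac{\pi\tilde m_j}{2\tilde\nu}
+\tilde A_j\Bigr)$$
vanishes on the curve. A nonzero germ has the form
$\zeta^a\bigl(k^r\psi(k)+O(\zeta)\bigr)$ with $\psi(0)\ne0$, and cannot vanish on
such a curve. So our germ is identically zero. Its value at the origin gives
$m_j=\tilde m_j$. Its even and odd parts in $k$ then give $\nu=\tilde\nu$ and
$A_j=\tilde A_j$. The same entry of $H$ vanishes on the curve for both systems, so
also $\varphi_j^0=\tilde\varphi_j^0$.

The right-hand side of \eqref{tan} is therefore the same for $g$ and $\tilde g$,
for $j=1,2$. Note that $\nu^2/\kappa^2$ equals
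$X=-\Phi_{21}(2\pi i)/\Phi_{12}(2\pi i)$, which is meromorphic in $\beta\in\C$. By
analytic continuation, for large real $s$ and all $\beta$, the functions
\begin{equation}\label{inv}
\frac{H_{12}H_{21}}{H_{11}H_{22}},\qquad
X\Bigl(\frac{H_{11}}{H_{21}}\Bigr)^2,\qquad
X\Bigl(\frac{H_{12}}{H_{22}}\Bigr)^2
\end{equation}
are the same for the two systems. Since $\det H=1$, the first one determines the
discriminant $2(H_{11}H_{22}+H_{12}H_{21})$. By analyticity, the two discriminants
agree for all $E\in(0,E_c)$.

It remains to count the couplings. On the segment $w\in[0,2\pi i]$ the time
$t=i\sigma$ is imaginary, $u$ is real, and $z_{\sigma\sigma}=(\beta+g(u))z$. For
large $s$ and real $\beta\ge\min\beta_N^\pm$, this coefficient is positive by
Lemma \ref{threshold}, because $g(u)-g(c)=O(\rho)$. Hence $X$ and $\tilde X$ are
finite and nonzero for these $\beta$. Comparing the zeros and poles of the last
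two functions in \eqref{inv}, we get $\beta_M^\pm=\tilde\beta_M^\pm$ for all
$M\ge N$. The discriminant determines $\beta_0^+$ and, for $1\le M<N$, the
unordered pair $\{\beta_M^+,\beta_M^-\}$.

Given finitely many couplings with the same curves $\beta_N^\pm$, fix one energy
at which this applies to all of them. There are at most $2^{N-1}$ possibilities
for the sequence $(\beta_M^+)_{M\ge0}$. This sequence consists of the
Neumann--Neumann and the Neumann--Dirichlet spectra on $[0,T/2]$. By Borg's
theorem \cite{Bo} these two spectra determine $g(u(t))$, and hence $g$. \qed

\section{Applications to suspension bridges and examples}\label{examples}

In the two-mode fish-bone model of a suspension bridge one has
$g=\tilde\gamma f'$ with $\tilde\gamma>0$, see \cite[Section 5]{MP}. The pair is
then symmetric exactly when $f$ is odd. The first two examples apply to this
model. The last two show that our assumptions cannot be omitted.

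\medskip
\noindent{\bf Example 1.}
Let $f=\alpha u^p$ with $\alpha\neq0$ and $p\ge2$. The nonzero critical points
satisfy $c^{p-1}=-4/\alpha$, and $V(c)=\frac{2(p-1)}{p+1}c^2$. So (a) holds for
even $p$, and (b) holds for odd $p$ and even $g$. If $p\ge4$, every proper tongue
is open for every such entire $g\not\equiv0$. In particular, no value of
$\tilde\gamma$ removes a proper tongue.

\medskip
\noindent{\bf Example 2.}
Let $f=\alpha_2u^2+\alpha_3u^3$ with $\alpha_2\ne0$. Two different critical points
of a quartic have the same value only if the quartic is symmetric about their
midpoint. Here this means $\alpha_2^2=18\alpha_3$, and then the well has a real
loop. So Theorem \ref{poly} applies to all these $f$ and all entire $g$. Together
with Example 1, this settles question (I) for the fish-bone model with any
restoring force of degree at most three.

\medskip
\noindent{\bf Example 3.}
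Let $f\not\equiv0$ be an odd polynomial and let $g=aV'+2a^2V$ with $a\ne0$. Then
\emph{every even tongue collapses, while infinitely many odd tongues are open}.

To see this, put $v=au'$ and $\lambda=\beta+2a^2E$, so that
$\beta+g(u)=\lambda-v'-v^2$. The map $z\mapsto z'-vz$ sends solutions of
\eqref{hill} to solutions of the equation with coefficient $\lambda+v'-v^2$. Since
$v(t+T/2)=-v(t)$, this is the original coefficient translated by $T/2$. The map
reverses parity, while translation by $T/2$ preserves the parity of a
$T$-periodic function. The kernel of the map is spanned by the ground state
$e^{au}$. So every other periodic eigenvalue is double. The assertion on odd
tongues follows from Lemma \ref{poles}. This Darboux mechanism is known \cite{DF};
for $f=0$ it gives a case of the Whittaker--Hill equation, see \cite{HV}.

\medskip
\noindent{\bf Example 4.}
Let $r=1+u$ solve $r''+r-r^{-3}=0$, and let $g=f'=3r^{-4}-3$. The oscillator is
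isochronous, with $r^2=A+B\cos2t$ and $A^2-B^2=1$. For $\beta=4$, equation
\eqref{hill} is its variational equation, so all solutions have period $\pi$ and
the second tongue collapses. On the other hand, $g(u)\sim-\frac34\tau^{-2}$ at its
complex poles. By (F1) and (F3), infinitely many tongues are open. Thus the
conclusion of Theorem \ref{dich} fails for this analytic system.

\medskip
We have not classified the polynomial systems that satisfy none of (a), (b), (c).
The main remaining case is that of an odd $f$ with a coupling that is not even.
Example 3 shows that the list of exceptions is longer there.

\appendix
\section{Finite-gap potentials}\label{kdv}

The KdV densities $K_j[Q]$ are the differential polynomials defined by $K_0=1$ and
$$K_{j+1}'=\tfrac14K_j'''+QK_j'+\tfrac12Q'K_j ,$$
where $K_j$ has no constant term for $j\ge1$. One says that $Q$ solves a
\emph{stationary KdV equation} if $K_0[Q],\dots,K_{n+1}[Q]$ are linearly dependent
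over $\C$ for some $n$. We have used the following results on the equation
$z''+(\beta+Q)z=0$; see \cite{GW2} for a survey.

\begin{itemize}
\item[(F1)] (Lax, Novikov and others; see \cite{GW2}.) A smooth real periodic $Q$
has at most $n$ open finite instability intervals if and only if
$K_0[Q],\dots,K_{n+1}[Q]$ are linearly dependent.

\item[(F2)] (\cite[Theorem 4.1]{GW1}.) Let $Q$ be continuous, complex-valued and
periodic on a line. If the equation has two linearly independent Floquet solutions
for all but finitely many $\beta\in\C$, then $Q$ solves a stationary KdV equation.

\item[(F3)] (\cite{SW,DG}; see also \cite{GW2}.) A solution $Q$ of a stationary
KdV equation extends to a meromorphic function on $\C$, and all solutions $z$ are
meromorphic for every $\beta$. Consequently, in the local time $\tau$ at any pole,
\begin{equation}\label{laurent}
Q=-n(n+1)\tau^{-2}+c_0+O(\tau^2),
\end{equation}
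where $n$ is a positive integer depending on the pole.
\end{itemize}

\end{document}
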